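\documentclass{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,booktabs}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\td}{topdeg}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{data}[thm]{Data}
\theoremstyle{definition}
\newtheorem{notation}[thm]{}
\newtheorem{rem}[thm]{Remark}

\title{Degree bounds for the Rees rings of determinantal and Pfaffian ideals by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

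\begin{document}
\maketitle

\begin{abstract}
We study Rees rings of ideals of minors of ordinary and symmetric matrices and of ideals of Pfaffians of alternating matrices. Under height conditions on the smaller minors or Pfaffians, Cooper and Price bounded the generation and concentration degrees of the defining equations in terms of the generic case. We give a short proof of their theorem, with a slightly weaker hypothesis. The obstruction to specializing a power of the generic ideal is a $\Tor$ module. We exhibit it as a quotient of a module of cycles with coefficients in an Artinian complete intersection, where both bounds follow by comparing degrees. The same construction shows when the Rees ring specializes. The last section derives the explicit bounds.
\end{abstract}

\section{Introduction}

The \textit{Rees ring} of an ideal $I$ in a Noetherian ring $R$ is the graded algebra $\Rees(I)=\bigoplus_{k\ge0}I^k$. It is the coordinate ring of the blowup along $I$ and, for forms of one degree in a polynomial ring, of the graph of the rational map they define. Its equations of degree one in the generators of $I$ are the syzygies of $I$. The remaining ones are recorded by the kernels $\A_k(I)$ of the maps $\Sym_k(I)\to I^k$, and a first step toward finding them is to bound the degrees in which these modules are generated and concentrated.

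Eisenbud and Huneke \cite{EH} studied the specialization of Rees rings, in particular for maximal minors. Bruns, Conca, and Varbaro \cite{BCV} treated maximal minors of matrices of linear forms. Kustin, Polini, and Ulrich proved degree bounds for local cohomology \cite{KPU} and applied them to perfect ideals of height two and Gorenstein ideals of height three \cite{KPU2}. The main theorem of Cooper and Price \cite[5.1.4]{CP} covers minors and Pfaffians of every size. It bounds the degrees of $\A_k(I)$ by those of $\A_k(J)$, where $J$ is the corresponding generic ideal, and by two shifts in the resolution of $J^k$.

The proof in \cite{CP} tracks the ideals of minors of the differentials in that resolution. It uses the Buchsbaum--Eisenbud criterion to see that the specialized complex is an approximate resolution, identifies the torsion of its zeroth homology with local cohomology, and then invokes the bounds of \cite{KPU}, which rest on spectral sequences and local duality. It also relies on the perfection of the generic ideals and on a computation of their analytic spreads.

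Our aim is to prove the theorem without any of these tools. We use prime avoidance, the long exact sequence of $\Tor$, and Hilbert's syzygy theorem. For maximal minors and submaximal Pfaffians we need in addition the known bounds on the projective dimension of $J^k$, which \cite{CP} uses as well. No other result about determinantal ideals is quoted in the proof.

Section~\ref{SecNotation} fixes notation and states those two bounds.

Section~\ref{SecSpec} concerns specialization. Its main tool is the dimension shift in Lemma~\ref{Shift}. As a first application, Proposition~\ref{Specializes} recovers the specialization theorem \cite[4.8]{CP}.

Section~\ref{SecBounds} contains the main result, Theorem~\ref{Main}, whose proof consists of Lemmas~\ref{Shift}--\ref{Local} and Proposition~\ref{Bounds}. We then deduce explicit bounds for ordinary, symmetric, and alternating matrices. The characterization of the condition $G_s$ in \cite[Section 3]{CP} is a separate result, which we neither use nor reprove.

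\section{Notation, Conventions, and Background}\label{SecNotation}

\begin{notation}\label{Cases}
Throughout, $K$ is a field, $R=K[x_1,\ldots,x_d]$ with $d>0$, $\fm=(x_1,\ldots,x_d)$, and $k$ is a positive integer. The unit ideal has height $\infty$, and the zero module has projective dimension $-\infty$.

Let $A$ be a matrix over $R$ of one of three kinds: ordinary of size $m\times n$ with $m\le n$, symmetric of size $n$, or alternating of size $n$. We write $P_j(A)$ for the ideal of $j\times j$ minors in the first two kinds, and for the ideal of $2j\times 2j$ Pfaffians in the third. We fix $t\ge1$ and define integers $h_1,\ldots,h_t$ as follows.
\[
\begin{array}{llll}
\toprule
\text{case} & \text{kind} & \text{range of } t & h_j\\
\midrule
\text{(i)} & \text{ordinary} & t=m & (m-j+1)(n-m)+1\\[2pt]
\text{(ii)} & \text{ordinary} & t<m & (m-j+1)(n-j+1)\\[2pt]
\text{(iii)} & \text{symmetric} & t\le n & \binom{n-j+2}{2}\\[2pt]
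\text{(iv)} & \text{alternating} & 2t=n-1 & n-2j+2\\[2pt]
\text{(v)} & \text{alternating} & 2t\le n,\ 2t\ne n-1 & \binom{n-2j+2}{2}\\
\bottomrule
\end{array}
\]
The ideal $P_t(A)$ is \textit{of generic height} if its height is $h_t$.

Let $X$ be the generic matrix of the same kind and size as $A$. The substitution $X\mapsto A$ makes $R$ an algebra over $K[X]$, and $P_j(X)R=P_j(A)$.
\end{notation}

\begin{notation}
For a graded module $M$ with components $[M]_p$, the \textit{generation degree} $b_0(M)$ is the infimum of those $p$ for which $M$ is generated in degrees at most $p$. The \textit{concentration degree} is $\td M=\sup\{p\mid [M]_p\neq0\}$. Both equal $-\infty$ when $M=0$.
\end{notation}

\begin{notation}
For an ideal $J$, set $\A_k(J)=\ker(\Sym_k(J)\to J^k)$. If $J$ is generated by forms of degree $q$, we grade $\A_k(J)$ as the kernel of $\Sym_k(J(q))\to J^k(kq)$. The ideal $J$ is of \textit{linear type} if $\A_k(J)=0$ for all $k$, and of \textit{fiber type} if $b_0(\A_k(J))\le0$ for all $k$.
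\end{notation}

\begin{notation}\label{Quoted}
The following bounds hold over $K[X]$ for every field $K$ and every $k$.
\begin{enumerate}
\item[(a)] If $X$ is a generic $m\times n$ matrix with $m\le n$, the $k$th power of its ideal of maximal minors has projective dimension at most $m(n-m)$. See \cite[5.4]{ABW} and \cite[3.1]{BCV}.
\item[(b)] If $X$ is a generic alternating matrix of odd size $n\ge3$, then $\pd\Pf_{n-1}(X)^k\le n-1$. See \cite[2.7, 4.7, 4.13.b]{KU}; these resolutions were also found in \cite{BS}.
\end{enumerate}
\end{notation}

\begin{notation}
Let $S\to R$ be a homomorphism from a Noetherian ring, and let $c$ be an integer. We say that a finitely generated $S$-module $M$ \textit{satisfies $(*)_c$} if
\[
\pd_{S_\fq}M_\fq\le\hgt\fp
\]
whenever $\fp$ is a prime of $R$ with $\hgt\fp<c$ and $\fq$ is its contraction to $S$. By the \textit{graded case} we mean that $R$ is standard graded, $S$ is nonnegatively graded, $S\to R$ preserves degrees, and the modules and ideals given are graded.
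\end{notation}

\section{Approximation of Rees Rings via Specialization}\label{SecSpec}

The kernel of $J^k\otimes_SR\to (JR)^k$ is $\Tor_1^S(S/J^k,R)$. Our first lemma moves such a module to a higher homological degree. Shifting along a sequence that annihilates homology is an old device, related to the arguments of Peskine and Szpiro \cite{PS} and of Roberts \cite{Roberts}. The module $E$ below is a finite substitute for $H^d_\fm(R)$.

\begin{lem}\label{Shift}
Let $S\to R$ be a homomorphism from a Noetherian ring, and let $M$ be a finitely generated $S$-module.
\begin{enumerate}
\item[$(\mathrm{i})$] If $M$ satisfies $(*)_{d+1}$, then $\Tor_1^S(M,R)=0$.
\item[$(\mathrm{ii})$] In the graded case, suppose $M$ satisfies $(*)_d$, and let $N\ge1$. Then there are a graded $R$-module $E$, with $b_0(E)\le-N$ and $\td E=-d$, and a homogeneous $R$-linear surjection
\[
\Tor_{d+1}^S(M,E)\twoheadrightarrow\Tor_1^S(M,R).
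\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $c=d+1$ in (i) and $c=d$ in (ii). We choose $f_1,\ldots,f_c\in R$ in turn, each a nonzerodivisor modulo its predecessors (units are allowed). Write
\[
Q_i=R/(f_1,\ldots,f_i)\qquad\text{and}\qquad T_i=\Tor_{i+1}^S(M,Q_i).
\]
Each $T_i$ is a finitely generated $R$-module. Since $R$ is Cohen--Macaulay, every associated prime of $Q_i$ has height $i$.

Suppose $i<c$ and $f_1,\ldots,f_i$ have been chosen. If $\fp$ is an associated prime of $Q_i$ with contraction $\fq$, then $\pd_{S_\fq}M_\fq\le i$, so
\[
(T_i)_\fp=\Tor_{i+1}^{S_\fq}(M_\fq,(Q_i)_\fp)=0.
\]
By prime avoidance, $\ann_RT_i$ contains a nonzerodivisor $f_{i+1}$ on $Q_i$. The sequence $0\to Q_i\xrightarrow{f_{i+1}}Q_i\to Q_{i+1}\to0$ gives an exact sequence
\[
T_{i+1}\longrightarrow T_i\xrightarrow{\ f_{i+1}\ }T_i
\]
whose second map is zero. Thus $T_{i+1}$ maps onto $T_i$, and $T_c$ maps onto $T_0=\Tor_1^S(M,R)$.

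In (i), the module $Q_{d+1}$ has no associated primes, so it is zero. Hence $T_0=0$.

In (ii), no prime of height $i<d$ contains $\fm$. By homogeneous prime avoidance \cite[1.5.10]{BH}, we may therefore take $f_{i+1}$ to be a form in $\fm^N\ann_RT_i$, say of degree $e_{i+1}\ge N$. The surjections $T_{i+1}(e_{i+1})\to T_i$ are then homogeneous. Put $e=e_1+\cdots+e_d$ and $E=Q_d(e)$. The cyclic module $Q_d$ has Hilbert series $\prod_i(1+z+\cdots+z^{e_i-1})$, a polynomial of degree $e-d$. So $b_0(E)=-e\le -N$ and $\td E=-d$.
\end{proof}

The next lemma is a variant of \cite[4.2.iii]{CP}. There the map $J\otimes_SR\to JR$ is required to be bijective. For upper bounds its surjectivity is enough, and this is why perfection plays no role here.

\begin{lem}\label{Sequence}
Let $S\to R$ be a ring homomorphism, $J$ an $S$-ideal, and $I=JR$. Then $\A_k(I)$ is a quotient of an $R$-module $L$ that fits in an exact sequence
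\[
\A_k(J)\otimes_SR\to L\to\Tor_1^S(S/J^k,R)\to0.
\]
In the graded case, if $J$ is generated by forms of degree $q$, all maps are homogeneous once the last module is twisted by $kq$.
\end{lem}

\begin{proof}
Let $L$ be the kernel of the natural map $\Sym_k(J)\otimes_SR\to I^k$. This map is a composite of surjections in two ways:
\[
\Sym_k(J)\otimes_SR\twoheadrightarrow\Sym_k(I)\twoheadrightarrow I^k,
\qquad
\Sym_k(J)\otimes_SR\twoheadrightarrow J^k\otimes_SR\twoheadrightarrow I^k.
\]
The first shows that $L$ maps onto $\A_k(I)$. In the second, the kernels of the two arrows are the image of $\A_k(J)\otimes_SR$ and $\Tor_1^S(S/J^k,R)$, respectively. This gives the exact sequence.
\end{proof}

We now verify $(*)_c$ for determinantal and Pfaffian ideals. The reduction to a smaller generic matrix is standard; compare \cite[3.3]{BCV} and \cite[4.6, 4.7]{CP}.

\begin{lem}\label{Local}
In the setting of \ref{Cases}, let $S=K[X]$ and $J=P_t(X)$. If $\hgt P_j(A)\ge\min\{h_j,c\}$ for $1\le j\le t$, then $S/J^k$ satisfies $(*)_c$.
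\end{lem}

\begin{proof}
Let $\fp$ be a prime of $R$ with $\hgt\fp<c$, and let $\fq$ be its contraction. We may assume $J\subseteq\fq$, since otherwise $(S/J^k)_\fq=0$. Let $j\le t$ be the least positive integer with $P_j(X)\subseteq\fq$. Then $P_j(A)\subseteq\fp$, so $c>\hgt\fp\ge\min\{h_j,c\}$, and hence $\hgt\fp\ge h_j$. It suffices to show $\pd_{S_\fq}(S/J^k)_\fq\le h_j$.

Put $r=j-1$. Over the residue field of $\fq$, the matrix $X$ has rank $r$, or rank $2r$ if it is alternating. Choose a square submatrix $U$ of that size with $\Delta=\det U\notin\fq$. If $X$ is symmetric or alternating, we take $U$ principal. This is possible because an index set giving a basis of the row space then also gives a basis of the column space. After renumbering, write
\[
X=\begin{pmatrix}U&V\\W&Z\end{pmatrix},\qquad Y=Z-WU^{-1}V,
\]
with $Y=X$ and $\Delta=1$ if $r=0$. Over $S_\Delta$, block row and column operations turn $X$ into $\operatorname{diag}(U,Y)$, and they form a congruence if $X$ is symmetric or alternating. So $Y$ is of the same kind as $X$, and $JS_\Delta=P_{t-r}(Y)S_\Delta$.

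The entries of $Y$ differ from those of $Z$ by elements of $C=K[U,V,W]_\Delta$. Thus $Y$ is generic over $C$ and $S_\Delta=C[Z]=C[Y]$. In particular, $S_\fq$ is flat over the polynomial ring $S'=K[Y]$. With $J'=P_{t-r}(Y)\subseteq S'$, we obtain
\[
\pd_{S_\fq}(S/J^k)_\fq\le\pd_{S'}S'/(J')^k.
\]
In cases (ii), (iii), and (v), the ring $S'$ has exactly $h_j$ variables, and Hilbert's syzygy theorem finishes the proof. In case (i), $J'$ is the ideal of maximal minors of an $(m-r)\times(n-r)$ matrix, and \ref{Quoted}(a) gives the bound $(m-r)(n-m)+1=h_j$. In case (iv), $J'$ is the ideal of submaximal Pfaffians of a matrix of size $n-2r$, and \ref{Quoted}(b) gives the bound $n-2r=h_j$.
\end{proof}

These lemmas already give the specialization theorem \cite[4.8]{CP}, much of which goes back to \cite{EH}. It will not be needed for the degree bounds.

\begin{prop}\label{Specializes}
In the setting of \ref{Cases}, let $S=K[X]$, $J=P_t(X)$, and $I=P_t(A)$. Suppose $\hgt P_j(A)\ge h_j$ for $1\le j\le t$. Then the natural map $\Rees(J)\otimes_SR\to\Rees(I)$ is an isomorphism. If $\Rees(J)$ is Cohen--Macaulay, then so is $\Rees(I)$.
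\end{prop}

\begin{proof}
By Lemma~\ref{Local}, $S/J^k$ satisfies $(*)_{d+1}$, and hence so does its syzygy $J^k$. Lemma~\ref{Shift}(i) gives $\Tor_1^S(S/J^k,R)=0$, which is the isomorphism in degree $k$. It also gives $\Tor_1^S(\Rees(J),R)=0$. The latter module is the first Koszul homology of $\Rees(J)[x_1,\ldots,x_d]$ with respect to the elements $X_{ab}-A_{ab}$, one for each variable of $S$. So these elements form a regular sequence locally at every prime containing them, and the quotient by them is $\Rees(I)$.
\end{proof}

\section{Degree Bounds}\label{SecBounds}
\numberwithin{thm}{subsection}

\subsection{Tools}

We work with the following data.

\begin{data}\label{Data}
In the setting of \ref{Cases}, let $R$ be standard graded and let the entries of $A$ be forms of the same degree $\delta\ge1$. Suppose
\[
\hgt P_j(A)\ge\min\{h_j,d\}\qquad\text{for }1\le j\le t.
\]
Set $I=P_t(A)$. Let $S=K[X]$ be standard graded, let $J=P_t(X)$, and let $\mathbf D^k_\bullet$ be the minimal homogeneous free $S$-resolution of $J^k(tk)$.
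\end{data}

We first treat an arbitrary ideal. The two estimates for $T$ in the proof are of the kind established for approximate resolutions in \cite[Sections 3 and 4]{KPU}, where the estimate for the concentration degree is traced back to \cite{GLP}. Here both are read off from Lemma~\ref{Shift}.

\begin{prop}\label{Bounds}
In the graded case, let $J$ be an $S$-ideal generated by forms of degree $q$, and let $I=JR$. Let $F_\bullet$ be a homogeneous resolution of $J^k(kq)$ by finitely generated free $S$-modules. If $S/J^k$ satisfies $(*)_d$, then
\begin{align*}
b_0(\A_k(I))&\le\max\{b_0(\A_k(J)),\ b_0(F_{d-1})-d+1\},\\
\td\A_k(I)&\le\max\{\td(\A_k(J)\otimes_SR),\ b_0(F_d)-d\}.
\end{align*}
\end{prop}

\begin{proof}
Let $M=(S/J^k)(kq)$ and $T=\Tor_1^S(M,R)$. By Lemma~\ref{Sequence}, it is enough to prove
\[
\td T\le b_0(F_d)-d\qquad\text{and}\qquad b_0(T)\le b_0(F_{d-1})-d+1.
\]
The complex $F_\bullet\to S(kq)$ resolves $M$, with $F_i$ in position $i+1$. So for any $N\ge1$, with $E$ as in Lemma~\ref{Shift}(ii), the module $T$ is a homogeneous quotient of
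\[
Z=\ker\bigl(F_d\otimes_SE\to F_{d-1}\otimes_SE\bigr).
\]
Since $\td(F_i\otimes_SE)=b_0(F_i)-d$ for every $i$, the first inequality follows.

For the second, fix $p>b_0(F_{d-1})-d+1$ and take $N>b_0(F_d)-p$. Then $F_d\otimes_SE$ is generated in degrees less than $p$. Moreover, all of its elements of degree $p-1$ lie in $Z$, because $F_{d-1}\otimes_SE$ is zero in that degree. Hence
\[
[Z]_p\subseteq[F_d\otimes_SE]_p=[R]_1\,[F_d\otimes_SE]_{p-1}=[R]_1\,[Z]_{p-1}.
\]
It follows that $[T]_p=[R]_1[T]_{p-1}$, so $T$ has no minimal generator of degree $p$.
\end{proof}

This contains the general form \cite[5.1.2]{CP} of the bounds. Indeed, at a prime of height $i$ with $0<i<d$, the hypothesis there says that the $i$th differential of $F_\bullet$ has a unit minor of the size of its rank, so that $\pd (J^k)_\fq<i$. At the zero prime, the regular sequence assumed there forces $J=0$ or $J\not\subseteq\fq$. Thus $(*)_d$ holds.

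We can now prove the main result.

\begin{thm}\label{Main}
Adopt Data~\ref{Data}. Then, for every $k$,
\begin{align*}
b_0(\A_k(I))&\le\max\{\delta\,b_0(\A_k(J)),\ \delta\,b_0(\mathbf D^k_{d-1})-d+1\},\\
\td\A_k(I)&\le\max\{\td(\A_k(J)\otimes_SR),\ \delta\,b_0(\mathbf D^k_d)-d\},
\end{align*}
where the tensor product is graded by multiplying the degrees in $\A_k(J)$ by $\delta$.
\end{thm}

\begin{proof}
Multiply all degrees in $S$ and its modules by $\delta$, so that $S\to R$ preserves degrees. By Lemma~\ref{Local}, $S/J^k$ satisfies $(*)_d$. Apply Proposition~\ref{Bounds} with $q=t\delta$.
\end{proof}

\begin{rem}
Theorem~\ref{Main} implies \cite[5.1.4]{CP} in all five cases. That result makes the same assumptions for $j<t$ and requires $\hgt I=h_t$, where we ask only for $\hgt I\ge\min\{h_t,d\}$. It is stated for the generic ideal $JB$ of $B=R[X]$, with $\delta\td\A_k(JB)$ as the first entry of the second maximum. Passing from $S$ to $B$ does not change any generation degree. The module $\A_k(JB)=\A_k(J)\otimes_KR$ has infinite concentration degree unless $\A_k(J)=0$. So our first inequality is theirs, and our second is at least as strong.
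\end{rem}

\begin{rem}
The first entry of the second maximum cannot be replaced by $\delta\td\A_k(J)$ computed over $S$, as the proof of \cite[5.2.4]{CP} might suggest. Let $X$ be a generic $2\times4$ matrix and $t=2$. The module $\A_2(J)$ contains the Pl\"ucker relation. It has finite length, because $J$ is locally a complete intersection away from the origin. Yet for $R=S[z]$ and $A=X$, the module $\A_2(I)=\A_2(J)[z]$ has infinite concentration degree.

A finite substitute is available when $\hgt P_1(A)=d$ and $\A_k(J)$ has finite length:
\[
\td(\A_k(J)\otimes_SR)\le\delta\td\A_k(J)+d(\delta-1).
\]
To see this, filter $\A_k(J)$ by shifted copies of $K$, and note that $K\otimes_SR=R/P_1(A)$. After an extension of $K$, the ideal $P_1(A)$ contains a regular sequence of $d$ forms of degree $\delta$, so $\td R/P_1(A)\le d(\delta-1)$.
\end{rem}

Put $\rho_k=\reg J^k-tk$. Since $b_0(\mathbf D^k_i)\le i+\rho_k$, the theorem has the following consequence.

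\begin{cor}\label{Reg}
Adopt Data~\ref{Data}. Then
\begin{align*}
b_0(\A_k(I))&\le\max\{\delta\,b_0(\A_k(J)),\ (d-1)(\delta-1)+\delta\rho_k\},\\
\td\A_k(I)&\le\max\{\td(\A_k(J)\otimes_SR),\ d(\delta-1)+\delta\rho_k\}.
\end{align*}
If $J$ is of linear type, both first entries may be omitted. If $J$ is of fiber type, the first entry of the first maximum may be omitted.
\end{cor}

The explicit bounds of \cite[Sections 5.2--5.4]{CP} now follow by substituting the same published data on $J$ that are used there.

\subsection{Degree Bounds for Ordinary Matrices}

For $t=m$, the resolution $\mathbf D^k_\bullet$ is linear of length $\ell_k=\min\{k,m\}(n-m)$ by \cite[5.4]{ABW} and \cite[3.1, 3.6]{BCV}. The ideal $J$ is of fiber type \cite[2.6]{EH}, and it is of linear type when $n\le m+1$ \cite[1.1]{Huneke1}. Theorem~\ref{Main} therefore gives the following.

\begin{cor}[Maximal Minors]
Adopt Data~\ref{Data} in case $(\mathrm i)$. Then $b_0(\A_k(I))\le(d-1)(\delta-1)$, and $b_0(\A_k(I))\le0$ if $d-1>\ell_k$. If $n\le m+1$, then $\td\A_k(I)\le d(\delta-1)$, and $\A_k(I)=0$ if $d>\ell_k$.
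\end{cor}

For $t<m$ and $K$ of characteristic zero, Raicu \cite[Theorem on Regularity]{Raicu} proved
\[
\rho_k=\left\lfloor\frac{(t-1)^2}{4}\right\rfloor\ \text{ if }k\ge m-1,
\qquad
\rho_k=m-k-1\ \text{ if }t=2\text{ and }k\le m-2.
\]
Moreover, $J$ is of linear type if $m=n=t+1$ \cite{Huneke3}, and of fiber type if $t=2$ and $m=3$ \cite[7.3]{HPPRS}. With these values, Corollary~\ref{Reg} yields \cite[5.2.4, 5.2.6, 5.2.8]{CP}.

\subsection{Degree Bounds for Symmetric Matrices}

For $t=n-1$, the ideal $J$ is of linear type \cite[2.10]{Kotzev}, so only the resolution contributes.

\begin{cor}[Submaximal Minors]
Adopt Data~\ref{Data} in case $(\mathrm{iii})$ with $t=n-1$. Then
\[
b_0(\A_k(I))\le\delta\,b_0(\mathbf D^k_{d-1})-d+1\qquad\text{and}\qquad\td\A_k(I)\le\delta\,b_0(\mathbf D^k_d)-d.
\]
\end{cor}

\subsection{Degree Bounds for Alternating Matrices}

For $2t=n-1$, the ideal $J$ is of linear type \cite[2.2]{Huneke2}. By \cite{KU}, we have $b_0(\mathbf D^k_i)=i$ for $i\le\min\{k,n-1\}$. The only other nonzero term occurs when $k$ is odd and $k+1\le n-1$, and then $b_0(\mathbf D^k_{k+1})=k+(n-k)/2$. Theorem~\ref{Main} thus recovers \cite[5.4.3]{CP}; compare \cite[6.1.b]{KPU2}.

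\begin{cor}[Submaximal Pfaffians]
Adopt Data~\ref{Data} in case $(\mathrm{iv})$. Then $\A_k(I)=0$ if $d\ge n$, if $k\le d-2$, or if $k=d-1$ is even. Otherwise $b_0(\A_k(I))\le(d-1)(\delta-1)$, and
\[
\td\A_k(I)\le
\begin{cases}
d(\delta-1)&\text{if }k\ge d,\\
(d-1)(\delta-1)+\frac{\delta}{2}(n-d+1)-1&\text{if }k=d-1.
\end{cases}
\]
\end{cor}

Finally, let $2<2t\le n-2$ and let $K$ have characteristic zero. Perlman \cite[Theorem A]{Perlman} proved
\[
\rho_k=\left\lfloor\frac{(t-1)^2}{2}\right\rfloor
\]
for $k\ge n-2$ when $n$ is even, and for $k\ge n-3$ when $n$ is odd. The ideal $J$ is of linear type if $2t=n-2$ \cite[2.1]{Baetica}. Corollary~\ref{Reg} then yields \cite[5.4.5, 5.4.7, 5.4.8]{CP}. Those statements also allow $n=4$ or $n=5$, where the powers in question have $\rho_k=0$: the ideal $J$ is then principal, generated by the variables, or covered by \cite{KU} as above.

\end{document}
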